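\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sing}{Sing}
\newcommand{\dimtype}{\operatorname{d.t.}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\HH}{\mathcal H}

\title[Dimensionality type 2]{Singularities of dimensionality type 2.
A proof by a differential equation for the discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zariski defined the dimensionality type of a hypersurface singularity by means
of generic nonlinear projections. Parusi\'nski and P\u aunescu proved that, for
dimensionality type 2, one may use instead generic linear projections in
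arbitrary coordinates, or a single $\nu$-transverse pencil of projections. We
give a short proof of their theorem. When the coordinates are deformed, all the
roots of the discriminant satisfy the same first order differential equation,
and this equation preserves their orders of contact.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Zariski's theory \cite{Z79}, a hypersurface is equisingular along a
nonsingular subspace when the discriminant locus of a generic corank one
projection is equisingular along the image of that subspace. The generic
projection is given by power series with indeterminate coefficients, and one
would like to replace it by a linear one. In codimension one every transverse
projection will do \cite{Z65a,Z65b}. In codimension two, transversality is not
enough, by an example of Luengo \cite{L}. Brian\c con and Henry \cite{BH} showed
that generic linear projections suffice for families of isolated surface
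singularities in $\mathbb C^3$. The general case of codimension two is the
following theorem of Parusi\'nski and P\u aunescu \cite[Theorem 1.1]{PP24}.
Its terms are defined in Sections \ref{sec:along} and \ref{sec:nu}.

\begin{thm}\label{thm:main}
Let $k$ be an algebraically closed field of characteristic zero,
$(V,P)\subset(k^{r+1},P)$ an algebroid hypersurface with $\dimtype(V,P)\ge2$,
and $S\subset V$ a nonsingular subspace of dimension $r-2$. The following are
equivalent.
\begin{enumerate}
\item $V$ is $\nu$-transverse Zariski equisingular along $S$ at $P$.
\item $\dimtype(V,Q)=2$ at all points $Q$ of $S$.
\item $V$ is generic Zariski equisingular along $S$ at $P$.
\item $V$ is generic linear Zariski equisingular along $S$ at $P$ in some
system of local coordinates.
\item The same holds in every system of local coordinates.
\end{enumerate}
\end{thm}

The equivalence (2)$\Leftrightarrow$(3) is Zariski's. The proof of the rest in
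\cite{PP24}, on which the recent paper \cite{PP26} also relies, uses the polar
wedges of \cite{BNP}. One parameterizes the contour, brings the wedges to a
normal form, and locates in them the polar curves of a new projection by the
implicit function theorem. One then estimates the contacts of these curves,
reparameterizes them, and counts branches to see that none was missed.

The proof given here needs none of these steps. Let the coordinates depend on a
formal parameter $s$, and let $b$ be the parameter of the pencil of projections.
We show that every root $Y(x,t,b,s)$ of the discriminant satisfies one and the
same equation of Hamilton--Jacobi type,
\[
Y_s=\xi(Y,-Y_b)\,Y_x+\tau(Y,-Y_b)\cdot Y_t-\eta(Y,-Y_b).
\]
By Picard iteration, a solution is determined by its value at $s=0$, and the
contact of two solutions is that of their initial values. This gives our only
technical result, Theorem \ref{thm:stable}.

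We apply it twice. For (1)$\Rightarrow$(3), we observe that adding to the
coordinates $s$ times a generic map already makes them generic in Zariski's
sense. For (3)$\Rightarrow$(5), we regard a nonlinear section of $V$ as a linear
section whose coefficients vary with the point. The implications
(5)$\Rightarrow$(4)$\Rightarrow$(1) are elementary. Zariski's theorem on
``almost all'' projections is not used in this cycle, and a localization of the
coefficient ring replaces the uniformly rational series of \cite{PP24}.

Theorem \ref{thm:stable} is a variant of \cite[Theorem 4.6]{PP24}. That theorem
treats all coordinate changes tangent to the identity, whereas we need only
deformations of the identity. The formula $Z=-Y_b$, from which our equation
starts, is due to Brian\c con--Henry \cite{BH} and Teissier \cite{T}, and is
also the key identity of \cite{PP24}. We reprove it in Section \ref{sec:proof}.
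The straightening of $S$ and the implication (4)$\Rightarrow$(1) follow the idea
of \cite[Lemma 5.2]{PP24}. Absorbing a nonlinear perturbation into linear
parameters is in the spirit of Mather \cite{M}.

No result of \cite{PP24} or \cite{PP26} is used. We rely on the theorems of
Weierstrass, Newton--Puiseux and Jung--Abhyankar, and on the facts (Z1)--(Z3) of
Zariski stated in Section \ref{sec:along}, which are used in \cite{PP24} as well.

\subsection{Notation}
Coefficient rings $A,B$ are integral domains containing $k$, and their
homomorphisms are $k$-linear. We write $p=(x,y,z)$. A variable used as a
subscript denotes a partial derivative.

A series $G\in A[[w,z]]$ is \emph{regular in $z$} if
$G(0,z)=z^d\cdot\mathrm{unit}$ in $A[[z]]$. It is then, in a unique way, a unit
times a Weierstrass polynomial of degree $d$ in $z$. (The usual proof, degree by
degree in $w$, works over any $A$.) By uniqueness, this polynomial is compatible
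with homomorphisms $A\to B$ and with setting some of the $w_j$ to zero. We write
$D_G$ for its discriminant and $\Delta_G$ for the hypersurface $D_G=0$.

For a monic polynomial $W$ with roots $Y_1,\dots,Y_m$, the generalized
discriminants
\[
\sum_{|I|=j}\ \prod_{i,i'\in I,\ i<i'}(Y_i-Y_{i'})^2,\qquad j=1,\dots,m,
\]
are universal polynomials in the coefficients of $W$. The last nonzero one is a
positive integer times the discriminant of $W_{red}$. When $W$ is the
Weierstrass polynomial of $D_G$ in the variable $y$, we denote this last nonzero
one by $\delta_G$.

A line is \emph{transverse} to a hypersurface if the initial form of the
equation does not vanish on it.

\section{Equisingularity along a subspace and dimensionality type}
\label{sec:along}

Let $v=(v_1,\dots,v_{r+1})$ be local coordinates at $P$ and let $f\in k[[v]]$ be
a reduced equation of $V$. Equisingularity along $S$ is defined for
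$S\subset\sing V$, and condition (2) also forces this inclusion. So we assume
$S\subset\sing V$ throughout.

\subsection{Generic and generic linear projections}
A corank one projection $\pi$ is \emph{permissible} if it is finite on $V$ and
its fibre through $P$ is not tangent to $S$. The hypersurface $V$ is
\emph{Zariski equisingular along $S$} if, for some permissible $\pi$, the
discriminant locus of $\pi|_V$ is nonsingular or is, recursively, Zariski
equisingular along $\pi(S)$. We count a nonsingular hypersurface as equisingular
along any nonsingular subspace of it.

\emph{Generic} Zariski equisingularity is obtained by using, at each step, a
projection all of whose Taylor coefficients are algebraically independent over
the ground field. \emph{Generic linear} Zariski equisingularity is obtained by
using linear projections with algebraically independent coefficients (see also
Remark \ref{rem:open}). One works over any field containing these coefficients
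\cite{Z79,Z80}. The \emph{dimensionality type} $\dimtype(V,Q)$ is $0$ at a
simple point $Q$. At a singular point it is one more than the dimensionality
type of the generic discriminant locus at the image of $Q$.

We use the following results of Zariski.
\begin{itemize}
\item[(Z1)] If a hypersurface is Zariski equisingular along a nonsingular
subspace of codimension one in it, then it is so for every transverse
projection \cite[Theorem 7]{Z65a}, \cite[Theorem 4.4]{Z65b}. Thus in codimension
one the above notions coincide, and we just say \emph{equisingular}.
\item[(Z2)] A hypersurface that is Zariski equisingular along a nonsingular
subspace is equimultiple along it \cite{Z75}.
\item[(Z3)] The points of dimensionality type $i$, if there are any, form a
nonsingular locally closed subvariety of codimension $i$ in $V$. The
hypersurface $V$ is generic Zariski equisingular along $S$ if and only if the
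dimensionality type is constant on $S$ \cite{Z79}.
\end{itemize}

\subsection{Charts}
Let $t=(t_1,\dots,t_{r-2})$, and let $h=(h_1,h_2,h_3)$ generate the ideal of
$S$. A \emph{chart over $A$} is a substitution $v=\varphi(p,t)$, with
$\varphi\in A[[p,t]]^{r+1}$ and $\varphi(0)=0$, such that the matrices
$\partial\varphi/\partial(p,t)$ and $\partial(h\circ\varphi)/\partial p$ are
invertible. It defines the projection $\pi_\varphi=(x,y,t)\circ\varphi^{-1}$.
In such a chart $S$ is a graph $p=\sigma(t)$, with $\sigma(0)=0$. We straighten
it by putting
\[
\bar\varphi(p,t)=\varphi(p+\sigma(t),t),\qquad f^\varphi=f\circ\bar\varphi .
\]
Then $\Delta_{f^\varphi}$ is the discriminant locus of $\pi_\varphi|_V$, written
in coordinates in which $\pi_\varphi(S)=\{x=y=0\}$. The construction commutes
with homomorphisms $A\to B$, and $f^\varphi|_{t=0}=f(\varphi(p,0))$.

A chart over a field is \emph{generic} if its coefficients are algebraically
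independent over $k$. For each $j$, the coefficients of degree at most $j$ of
$\varphi$ and of $\varphi^{-1}$ generate the same field, so $\pi_\varphi$ is
then a generic projection. Likewise, a square matrix $\Lambda$ of indeterminates
is a linear chart over $k(\Lambda)$, and $\pi_\Lambda$ is a generic linear
projection in the coordinates $v$.

\section{Equisingular families}\label{sec:families}

In this section $t$ is any finite, possibly empty, list of parameters.

\subsection{Families over a ring}

\begin{defn}\label{def:TE}
A series $F\in A[[p,t]]$ is \emph{transversely equisingular over $A$} if there
are integers $d\ge2$, $m\ge1$, $N\ge0$ such that
\begin{itemize}
\item[(T1)] $F\in(x,y,z)^d$, and the coefficient $e_1$ of $z^d$ in $F$ is a
unit of $A$;
\item[(T2)] $D_F\in(x,y)^m$, and the coefficient $e_2$ of $y^m$ in $D_F$ is a
unit of $A$;
\item[(T3)] $\delta_F\in(x)^N$, and the coefficient $e_3$ of $x^N$ in
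$\delta_F$ is a unit of $A$.
\end{itemize}
\end{defn}

Three properties follow at once from the uniqueness of Weierstrass polynomials,
and we use them freely.
\begin{itemize}
\item The condition is preserved by homomorphisms $A\to B$. For an extension of
fields, it holds over $A$ if and only if it holds over $B$.
\item It is preserved, with the same $e_1,e_2,e_3$, when some of the parameters
are set to zero.
\item It holds over $A$ with parameters $(t,s)$ if and only if it holds over
$A[[s]]$ with parameters $t$.
\end{itemize}

\begin{lem}\label{lem:spread}
Let $F\in A[[p,t]]$ be transversely equisingular over a field containing $A$.
\begin{itemize}
\item[(a)] $F$ is transversely equisingular over $A[1/a]$ for some nonzero
$a\in A$.
\item[(b)] If $F|_{t=0}$ is transversely equisingular over $A$, then so is $F$.
\end{itemize}
\end{lem}

\begin{proof}
We have $e_1\in A$, the series $D_F$ is defined over $A[1/e_1]$, and $\delta_F$
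is defined over $A[1/e_1,1/e_2]$. So $F$ is transversely equisingular over
$A[1/e_1,1/e_2,1/e_3]$, a ring of the form $A[1/a]$. In case (b) this ring is
$A$, because $F$ and $F|_{t=0}$ have the same $e_i$.
\end{proof}

\subsection{Families over a field}
Let $K\supset k$ be an algebraically closed field. We compare Definition
\ref{def:TE} with the classical criteria.

\begin{lem}\label{lem:zariski}
Let $F\in K[[p,t]]$ be reduced and singular along $\{p=0\}$. Then $F$ is
transversely equisingular if and only if the $z$-axis is transverse to the
surface $F|_{t=0}=0$, the $y$-axis is transverse to the curve $D_F|_{t=0}=0$,
and $\Delta_F$ is equisingular along $\{x=y=0\}$.
\end{lem}

\begin{proof}
The ``only if'' part is clear from the definitions. Conversely, by (Z2), $F$ is
equimultiple along $\{p=0\}$ and $D_F$ is equimultiple along $\{x=y=0\}$.
Together with transversality this gives (T1) and (T2). Then (Z1), applied to the
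projection $(x,y,t)\mapsto(x,t)$, gives (T3).
\end{proof}

\begin{cor}\label{cor:generic}
\begin{itemize}
\item[(a)] Let $\varphi$ be any generic chart. Then $V$ is generic Zariski
equisingular along $S$ if and only if $f^\varphi$ is transversely equisingular.
\item[(b)] $V$ is generic linear Zariski equisingular along $S$ in the
coordinates $v$ if and only if $f^\Lambda$ is transversely equisingular over
$k(\Lambda)$.
\item[(c)] The series $f(\Lambda(p,0))$ is always transversely equisingular
over $k(\Lambda)$.
\end{itemize}
\end{cor}

\begin{proof}
Let $\varphi$ be generic or equal to $\Lambda$. We claim that the $z$-axis is
transverse to $V$ and that the $y$-axis is transverse to the discriminant locus.
For $\lambda\in GL_{r+1}(k)$, a $k$-automorphism of the field generated by the
coefficients of $\varphi$ carries $\varphi$ to $\varphi\circ\lambda$. So it
suffices to prove each claim for some $\varphi\circ\lambda$. The first holds for
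a general $\lambda$, and then the second holds for a general $\lambda$ acting on
$(x,y,t)$ only. Both properties survive the straightening and the restriction to
$t=0$. Now (a) and (b) follow from Lemma \ref{lem:zariski}. When there are no
parameters, (T1) and (T2) just express transversality and (T3) is automatic,
which gives (c).
\end{proof}

\begin{rem}\label{rem:open}
Generic linear equisingularity can also be defined by a nonempty Zariski open
set of linear projections over $k$, and the result is the same. Indeed,
$F=f^\Lambda$, $D_F$ and $\delta_F$ are defined over some ring $k[\Lambda,1/a]$.
The transversality of the two axes, and the validity or the failure of
(T1)--(T3), are expressed by the vanishing of some of their coefficients and the
nonvanishing of finitely many others. So they are inherited by $f^L$ for a
general $L\in GL_{r+1}(k)$.
\end{rem}

\begin{lem}[Puiseux with parameter]\label{lem:puiseux}
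Suppose that $F\in K[[p,t]]$ satisfies \textup{(T1)} and that $D_F$ is regular
in $y$, with Weierstrass polynomial $W$. Then $F$ is transversely equisingular
if and only if, for some $n\ge1$ and $u^n=x$, all the roots of $W$ lie in
$xK[[u,t]]$ and the difference of any two distinct roots is a power of $u$ times
a unit.
\end{lem}

\begin{proof}
Condition (T3) says that the discriminant of $W_{red}$ is $x^N$ times a unit.
The Jung--Abhyankar theorem \cite{A,PR} then puts the roots in some $K[[u,t]]$,
and their nonzero differences divide $u^{nN}$. Condition (T2) says that the
coefficient of $y^{m-j}$ in $W$ is divisible by $x^j$. So for each root $Y$ the
quotient $Y/x$ is integral over $K[[u,t]]$, and hence belongs to it. The
converse follows by expressing $W$ and $\delta_F$ in terms of the roots.
\end{proof}

\section{$\nu$-transverse families of surface singularities}\label{sec:nu}

Let $b$ be a new parameter. For $F\in K[[p,t]]$ we put
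\[
\Theta(x,y,z,t)=(x,y+bz,z,t),\qquad \widehat F=F\circ\Theta\in K[[p,t,b]].
\]
Thus $\Delta_{\widehat F}$ is the family of discriminant loci of the projections
$(x,y-bz,t)$.

\begin{defn}[\cite{PP24}]\label{def:nu}
$V$ is \emph{$\nu$-transverse Zariski equisingular along $S$} if there are local
coordinates $(p,t)$, with $S=\{p=0\}$, in which the $z$-axis is transverse to
the surface $f|_{t=0}=0$, the $y$-axis is transverse to its discriminant curve,
and the plane curves $\Delta_{\widehat f}$, with parameters $(t,b)$, form a
family equisingular along $\{x=y=0\}$.
\end{defn}

By Lemma \ref{lem:zariski}, these three requirements say exactly that
$\widehat f$ is transversely equisingular. This property is stable under
deformations of the coordinates.

\begin{thm}\label{thm:stable}
Let $K\supset k$ be algebraically closed, let $t=(t_1,\dots,t_l)$, and let
$F\in K[[p,t]]$ be such that $\widehat F$ is transversely equisingular. Let
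$\Phi\in K[[p,t,s]]^{3+l}$, where $s$ is a single variable. Suppose that
$\Phi(p,t,0)=(p,t)$ and that the first three components of $\Phi$ vanish for
$p=0$. Then $\widehat{F\circ\Phi}$ is transversely equisingular with parameters
$(t,b,s)$. In particular, $F\circ\Phi$ is transversely equisingular over
$K[[s]]$.
\end{thm}

The proof is given in Section \ref{sec:proof}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $\psi(p,t)$ be an $(r+1)$-tuple of power series without constant terms whose
coefficients are new indeterminates. Let $K$ be an algebraic closure of the
field that they generate over $k(\Lambda)$.

\subsection*{(2)$\Leftrightarrow$(3)}
By (Z3), condition (3) means that the dimensionality type is constant on $S$.
The constant is then at most $2$, the codimension of $S$ in $V$, and it is at
least $2$ by hypothesis.

\subsection*{(1)$\Rightarrow$(3)}
Take for $v$ the coordinates $(p,t)$ of Definition \ref{def:nu}. Then
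$\varphi=\id+s\psi$ is a chart over $K[[s]]$, and it is a generic chart over
$K((s))$. The map $\bar\varphi$ is the identity for $s=0$ and sends $\{p=0\}$
into $S=\{p=0\}$. By Theorem \ref{thm:stable}, $f^\varphi=f\circ\bar\varphi$ is
transversely equisingular over $K[[s]]$, hence over $K((s))$. This is (3), by
Corollary \ref{cor:generic}(a).

\subsection*{(3)$\Rightarrow$(5)}
Let $v$ be arbitrary coordinates, and consider the chart $\varphi=\Lambda+s\psi$
over $K[[s]]$. It is generic over $K((s))$, so by (3) the series $f^\varphi$ is
transversely equisingular over $K((s))$. We claim that
\begin{equation}\label{eq:slice}
f^\varphi|_{t=0}=f(\varphi(p,0))\ \text{ is transversely equisingular over }K[[s]].
\end{equation}
Granting this, $f^\varphi$ is transversely equisingular over $K[[s]]$ by Lemma
\ref{lem:spread}(b). Setting $s=0$ shows that $f^\Lambda$ is transversely
equisingular, and (5) follows by Corollary \ref{cor:generic}(b).

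To prove \eqref{eq:slice}, let $c$ be a square matrix of new parameters and
consider the family of linear sections
\[
F(p,c)=f\bigl((\Lambda+c)(p,0)\bigr)\in K[[p,c]].
\]
The substitution $\Lambda\mapsto(\Lambda+c)\Theta$ sends nonzero polynomials to
units, so it defines a homomorphism $k(\Lambda)\to K[[c,b]]$. This homomorphism
takes $f(\Lambda(p,0))$ to $\widehat F$. Hence $\widehat F$ is transversely
equisingular, by Corollary \ref{cor:generic}(c).

Write $\psi(p,0)=M(p)\cdot(p,0)$, where $M$ is a square matrix with entries in
$K[[p]]$. Apply Theorem \ref{thm:stable} to $F$ and
$\Phi(p,c,s)=(p,\,c+sM(p))$. It shows that
\[
f\bigl((\Lambda+c+sM(p))(p,0)\bigr)
\]
is transversely equisingular over $K[[s]]$. For $c=0$ this is \eqref{eq:slice}.

\subsection*{(5)$\Rightarrow$(4)$\Rightarrow$(1)}
The first implication is trivial. Suppose that (4) holds in the coordinates $v$.
By Corollary \ref{cor:generic}(b) and Lemma \ref{lem:spread}(a), there is a ring
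$A=k[\Lambda,1/a]$ over which $\Lambda$ is a chart and $f^\Lambda$ is
transversely equisingular. Choose a matrix $L$ over $k$ with $a(L)\ne0$. The
homomorphism $A\to k[[b]]$, $\Lambda\mapsto L\Theta$, shows that $f^{L\Theta}$
is transversely equisingular. Since $\Theta$ is linear and acts on $p$ only, we
have $\overline{L\Theta}=\bar L\circ\Theta$, and so $f^{L\Theta}=\widehat{f^L}$.
Thus (1) holds in the coordinates given by $\bar L$. \qed

\section{Vector fields and the roots of the discriminant}\label{sec:fields}

A vector field tangent to a hypersurface projects, at a general point of the
contour, to a vector tangent to the discriminant locus. We need this fact for
formal series.

Let $G\in K[[w,y,z]]$ be regular in $z$, with Weierstrass polynomial $G_1$. Let
$D_G$ be regular in $y$, with Weierstrass polynomial $W$. Let $\Omega$ be an
algebraic closure of the fraction field of $K[[w]]$. The derivations
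$\partial_{w_j}$ extend uniquely to $\Omega$.

Fix a root $Y\in\Omega$ of $W$. By Weierstrass division, every series in
$K[[w,y,z]]$ is congruent modulo $(G_1,W)$ to an element of $K[[w]][y,z]$. So we
may substitute first $y=Y$, and then $z=Z$, where $Z\in\Omega$ is a multiple
root of $G_1(w,Y,z)$. This gives a homomorphism of $K[[w]]$-algebras
\[
K[[w,y,z]]\to\Omega,\qquad H\mapsto H^*,
\]
whose kernel $\pp$ contains $G$ and $G_z$. We have the chain rule
\begin{equation}\label{eq:chain}
(H^*)_{w_j}=(H_{w_j})^*+(H_y)^*\,Y_{w_j}+(H_z)^*\,Z_{w_j}.
\end{equation}
Indeed, it holds on $K[[w]][y,z]$ and on $\pp^2$, and the sum of these is
$K[[w,y,z]]$, by division by $G_1^2$ and $W^2$.

\begin{lem}\label{lem:tangent}
Let $\theta=\sum_j\alpha_j\partial_{w_j}+\beta\partial_y+\gamma\partial_z$ be a
vector field with coefficients in $K[[w,y,z]]$ such that $\theta G=0$. Then
$\beta^*=\sum_j\alpha_j^*\,Y_{w_j}$.
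\end{lem}

\begin{proof}
If $H$ and $H_z$ lie in $\pp$, then \eqref{eq:chain} gives
\[
(\theta H)^*=\Bigl(\beta^*-\sum_j\alpha_j^*\,Y_{w_j}\Bigr)(H_y)^* .
\]
So it suffices to find $H$ with $H,H_z,\theta H\in\pp$ and $H_y\notin\pp$. If
$G_y\notin\pp$, take $H=G$.

Otherwise, by \eqref{eq:chain}, $\pp$ contains the ideal $J$ generated by $G$
and all its partial derivatives. As $J$ contains $G_1$ and $W$, the ring
$\mathcal O=K[[w,y,z]]/J$ is finite over $K[[w]]$. Since $\pp\cap K[[w]]=0$, the
prime $\pp$ is minimal over $J$. Moreover $\theta J\subset J$, because
$\theta(\partial G)=[\theta,\partial]G$ for each coordinate derivation
$\partial$.

A classical argument (cf.\ \cite{S}) now gives $\theta\pp\subset\pp$. An element
$g\in\pp$ is nilpotent in $\mathcal O_\pp$, say $g^i=0\ne g^{i-1}$. Then
$ig^{i-1}\theta g=0$, so $\theta g$ is not a unit of $\mathcal O_\pp$. We can
therefore take $H=W_{red}$, which does not involve $z$ and has $Y$ as a simple
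root.
\end{proof}

\section{Proof of Theorem \ref{thm:stable}}\label{sec:proof}

Put $\Psi=\Phi(x,y+bz,z,t,s)$ and $G=F\circ\Psi=\widehat{F\circ\Phi}$, and let
$w=(x,t,b,s)$. The first three components of $\Psi$ lie in the ideal $(x,y,z)$,
and $G|_{s=0}=\widehat F$. Hence $G$ satisfies (T1) and $D_G$ is regular in $y$.
Let $W$ be the Weierstrass polynomial of $D_G$.

By Lemma \ref{lem:puiseux} applied to $\widehat F$, there is a ring
$R=K[[u,t,b]]$, with $u^n=x$, such that the roots of $W|_{s=0}$ lie in $xR$ and
their nonzero differences are powers of $u$ times units. By the same lemma, it
suffices to prove the corresponding statement for the roots of $W$ and the ring
$R[[s]]$.

\subsection*{Step 1. The equation}
Let $d\Psi$ be the Jacobian matrix of $\Psi$ with respect to $(p,t)$, and put
$(\xi,\eta,\zeta,\tau_1,\dots,\tau_l)=(d\Psi)^{-1}\Psi_s$. Then
\begin{equation}\label{eq:fields}
G_b=zG_y,\qquad G_s=\xi G_x+\eta G_y+\zeta G_z+\sum_j\tau_jG_{t_j}.
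\end{equation}
For $p=0$ the first three components of $\Psi_s$ and of each $\Psi_{t_j}$
vanish. Therefore $\xi,\eta,\zeta\in(x,y,z)$.

Let $Y$ be any root of $W$, and let $Z$ be as in Section \ref{sec:fields}. Lemma
\ref{lem:tangent}, applied to the two relations \eqref{eq:fields}, gives
\[
Z=-Y_b,\qquad Y_s=\xi^*Y_x+\sum_j\tau_j^*Y_{t_j}-\eta^*.
\]
Here only the classes of $\xi,\eta,\tau_j$ modulo $(G,W)$ matter, so we replace
these series by polynomials in $y,z$ with coefficients in $K[[w]]$. We keep
$\xi$ and $\eta$ in the ideal $(x,y,z)$ by writing them as combinations of
$x,y,z$ and reducing the three coefficients. The polynomials so obtained do not
depend on $Y$. Thus every root of $W$ satisfies
\begin{equation}\label{eq:HJ}
Y_s=\HH(Y):=\xi(Y,-Y_b)\,Y_x+\sum_j\tau_j(Y,-Y_b)\,Y_{t_j}-\eta(Y,-Y_b).
\end{equation}

\subsection*{Step 2. The operator $\HH$ preserves contacts}
We claim that for all $U,U'\in xR[[s]]$ and all $\kappa\ge0$,
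\begin{equation}\label{eq:contact}
\HH(U)\in xR[[s]],\qquad
U\equiv U'\bmod u^\kappa\ \Longrightarrow\ \HH(U)\equiv\HH(U')\bmod u^\kappa,
\end{equation}
the congruences being taken in $R[[s]]$. The derivations $\partial_b$,
$\partial_{t_j}$ and $x\partial_x=\frac1n u\partial_u$ preserve every ideal
$u^\kappa R[[s]]$. Hence $U_x\in R[[s]]$, while $U_b$, $U_{t_j}$, $\xi(U,-U_b)$
and $\eta(U,-U_b)$ lie in $xR[[s]]$. This proves the first assertion. The second
is clear for all the terms of $\HH$ except the first one, for which the
difference is
\[
\frac{\xi(U,-U_b)}{x}\;x\partial_x(U-U')
+\bigl(\xi(U,-U_b)-\xi(U',-U'_b)\bigr)\,U'_x\ \in\ u^\kappa R[[s]].
\]

\subsection*{Step 3. Picard iteration}
Let $E$ be an algebraic closure of the fraction field of $R$. By the
Newton--Puiseux theorem we may take $\Omega$ inside the field of Puiseux series
in $s$ over $E$. The roots of the monic polynomial $W$ then lie in
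$E[[s^{1/q}]]$ for some $q$. Their derivatives are computed term by term,
because derivations extend uniquely to algebraic extensions. The operator $\HH$
acts on $E[[s^{1/q}]]$ and involves no differentiation in $s$, so it preserves
congruences modulo powers of $s$.

Let $Y$ be a root of $W$. Its constant term $Y^{(0)}\in E$ is a root of
$W|_{s=0}$, and so lies in $xR$. Define, integrating term by term,
\[
Y^{(i+1)}=Y^{(0)}+\int_0^s\HH\bigl(Y^{(i)}\bigr)\,ds .
\]
By \eqref{eq:HJ} we have $Y=Y^{(0)}+\int_0^s\HH(Y)\,ds$, so by induction
$Y\equiv Y^{(i)}\bmod s^i$. Hence $Y$ is determined by $Y^{(0)}$. By
\eqref{eq:contact} all the $Y^{(i)}$ lie in $xR[[s]]$, and therefore so does $Y$.

Finally, let $Y'\ne Y$ be another root of $W$. Its constant term differs from
that of $Y$, so $(Y-Y')|_{s=0}$ is $u^\kappa$ times a unit of $R$, for some
$\kappa$. By \eqref{eq:contact} the iterates for $Y$ and for $Y'$ remain
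congruent modulo $u^\kappa$, and thus $Y-Y'\in u^\kappa R[[s]]$. The quotient
$(Y-Y')/u^\kappa$ is a unit, since it is one for $s=0$. By Lemma
\ref{lem:puiseux}, $G$ is transversely equisingular. Setting $b=0$ gives the
last assertion of the theorem. \qed

\end{document}
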